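\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the dihedral Dunkl kernel formula]{A short proof of the De Bie--Lian formulas for the dihedral Dunkl kernel and intertwining operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bie and Lian expressed the Dunkl kernel of every dihedral group as an integral of a Humbert function, and deduced a formula for the intertwining operator. Their derivation passes through the Bessel expansion of the kernel, the dihedral Poisson kernel, a Laplace transform and its inversion.

We give a short proof which uses none of these. The homogeneous parts of the kernel are determined by a recurrence that comes from Euler's identity. One integration by parts and one logarithmic derivative show that the Humbert integral satisfies this recurrence. The same computation covers even and odd dihedral groups and all non-negative multiplicities.
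\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite reflection group and a multiplicity function give rise to a commuting family of deformed partial derivatives, the Dunkl operators \cite{D89}. Analysis with these operators rests on two objects. The \emph{Dunkl kernel} is their joint eigenfunction and takes the place of the exponential. The \emph{intertwining operator} converts partial derivatives into Dunkl operators. Both exist for every reflection group \cite{D91}, but closed formulas are rare. General background can be found in \cite{DX}.

For dihedral groups, Dunkl computed the Poisson kernel \cite{DP} and the action of the intertwining operator on polynomials \cite{D07}. Demni treated the generalized Bessel function \cite{Dn}, Deleaval, Demni and Youssfi gave a series for the Dunkl kernel \cite{DDY}, and Xu found a simplex integral for the intertwining operator on a special class of functions \cite{Xu}. De Bie and Lian \cite{DL} then obtained integral formulas for the kernel and the intertwining operator of all dihedral groups.

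Their proof, the only one known to us, has four layers. The kernel is expanded in Bessel functions and reproducing kernels of Dunkl harmonics. This series is Laplace transformed in an auxiliary variable. The result is summed by means of the Poisson kernel of \cite{DP}, itself obtained by a reduction to the groups $\mathbb Z_2$ and $\mathbb Z_2^2$. These three steps are carried out in \cite{CDL}. Finally, the transform is simplified and inverted in \cite{DL}.

Our purpose is to prove the same formulas directly from the definition of the Dunkl operators. We obtain both expressions for the kernel \cite[Theorems 4.15 and 4.18]{DL} in Theorem \ref{main} and Corollary \ref{second}, and the expression for the intertwining operator \cite[Theorem 4.23]{DL} in Theorem \ref{inter}. The only fact taken from Dunkl theory is that the intertwining operator exists. The whole argument for the kernel consists of Lemma \ref{crit}, Lemma \ref{parts} and the proof of Theorem \ref{main}.

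Several ingredients have appeared before, although we prove them here. The recurrence behind Lemma \ref{crit} goes back to \cite{D91} and is used in \cite{MY, DDY}. It also occurs, with the same maximum norm estimate, in \cite{JJLW}. The closest work in method is that of Maslouhi \cite{Ma}. For constant multiplicity, he expressed the generating function used below through a $2\times2$ differential system, which he solved in closed form when one argument is fixed by a reflection. The factorization \eqref{cheb} is used in \cite{CDL}, and Lemma \ref{parts} is the integration by parts by which \cite{DL} passes from one form of the kernel to the other. What we add is the observation that these two elementary identities already imply the recurrence, so that the four layers above can be dropped.

Section 2 fixes notation. Section 3 contains two lemmas that hold in any dimension, the second of which is needed only for the intertwining operator. The dihedral formulas are proved in Section 4, which closes with the generalized Bessel function and Xu's formula.

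\section{Preliminaries}

\subsection{Dunkl operators}
Let $G$ be a finite reflection group on $\mathbb R^m$. To each reflection $\sigma\in G$ we attach a root $\eta_\sigma$ and a multiplicity $\kappa_\sigma\ge0$, constant on conjugacy classes, and we put $\gamma=\sum_\sigma\kappa_\sigma$. The Dunkl operators are
\begin{equation}\label{dunkl}
T_jf(z)=\partial_jf(z)+\sum_\sigma\kappa_\sigma\,(\eta_\sigma)_j\,\frac{f(z)-f(\sigma z)}{\langle\eta_\sigma,z\rangle},\qquad j=1,\dots,m.
\end{equation}
Write $\mathcal P_n$ for the homogeneous polynomials of degree $n$. By \cite{D91}, exactly one linear operator $V_\kappa$ on polynomials satisfies $V_\kappa\mathcal P_n\subset\mathcal P_n$, $V_\kappa1=1$ and $T_jV_\kappa=V_\kappa\partial_j$. This is the intertwining operator, and the Dunkl kernel is
\begin{equation}\label{En}
E_\kappa(z,w)=\sum_{n\ge0}E_n(z,w),\qquad E_n(z,w)=\frac1{n!}V_\kappa\big(\langle\cdot,w\rangle^n\big)(z).
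\end{equation}
The classical Fischer pairing and Fourier transform are denoted by
\[
[p,f]_0=(p(\partial)f)(0),\qquad \mathcal Ff(y)=(2\pi)^{-m/2}\int_{\mathbb R^m}e^{-i\langle x,y\rangle}f(x)\,dx.
\]

\subsection{The Humbert function}
For $b=(b_0,\dots,b_l)$ and $x=(x_0,\dots,x_l)$, let
\[
\Phi_2^{(l+1)}(b;c;x)=\sum_{n\ge0}\psi_n(x),\qquad
\psi_n(x)=\frac1{(c)_n}\sum_{n_0+\dots+n_l=n}\ \prod_{j=0}^l\frac{(b_j)_{n_j}x_j^{n_j}}{n_j!}.
\]
Suppose that all $b_j>0$ and that $c=b_0+\dots+b_l$. Multiplying binomial series gives
\begin{equation}\label{binom}
\prod_{j=0}^l(s-x_j)^{-b_j}=\sum_{n\ge0}(c)_n\,\psi_n(x)\,s^{-n-c},\qquad s>\max_j|x_j|.
\end{equation}
The multinomial theorem and Dirichlet's integral give
\begin{equation}\label{simplex}
\psi_n(x)=\frac{\Gamma(c)}{\prod_j\Gamma(b_j)}\int_{T^l}\frac{(x_0t_0+\dots+x_lt_l)^n}{n!}\prod_{j=0}^lt_j^{b_j-1}\,dt,
\end{equation}
where $T^l=\{t_j>0,\ t_0+\dots+t_l=1\}$ and $dt=dt_0\cdots dt_{l-1}$. In particular, $|\psi_n(x)|\le\max_j|x_j|^n/n!$.

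\section{Two general lemmas}

The Dunkl kernel can be recognized from a generating function.

\begin{lemma}\label{crit}
Fix $w\in\mathbb R^m$. Let $e_0=1,e_1,e_2,\dots$ be functions on $\mathbb R^m$ such that
\begin{equation}\label{F}
F(z,s)=\sum_{n\ge0}(\gamma+1)_n\,e_n(z)\,s^{-n-\gamma-1}
\end{equation}
converges for $s>|z||w|$ and satisfies
\begin{equation}\label{ode}
\sum_\sigma\kappa_\sigma F(\sigma z,s)=-\partial_s\big[(s-\langle z,w\rangle)F(z,s)\big].
\end{equation}
Then $e_n(z)=E_n(z,w)$ for all $n$ and $z$.
\end{lemma}

\begin{proof}
For $n\ge1$, compare the coefficients of $s^{-n-\gamma-1}$ in \eqref{ode} and divide by $(\gamma+1)_n=(n+\gamma)(\gamma+1)_{n-1}$. The result is
\begin{equation}\label{rec}
(n+\gamma)e_n(z)-\sum_\sigma\kappa_\sigma e_n(\sigma z)=\langle z,w\rangle e_{n-1}(z).
\end{equation}
The polynomials $E_n=E_n(\cdot,w)$ satisfy \eqref{rec} too. Indeed, for them the left side equals $\sum_jz_jT_jE_n$ by \eqref{dunkl} and Euler's identity, and $T_jE_n=w_jE_{n-1}$ by \eqref{En}.

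We have $e_0=E_0$. If $e_{n-1}=E_{n-1}$, then $d=e_n-E_n$ satisfies $(n+\gamma)d(z)=\sum_\sigma\kappa_\sigma d(\sigma z)$. On each $G$-orbit this gives $(n+\gamma)\max|d|\le\gamma\max|d|$, so $d=0$.
\end{proof}

The next lemma is a version of the classical Gaussian integral for the Fischer pairing; compare \cite[Section 3]{DL}. It plays no role in the formulas for the kernel.

\begin{lemma}\label{fischer}
Let $f=\sum_nf_n$, where $f_n\in\mathcal P_n$ and $|f_n(x)|\le(C|x|)^n/n!$ on $\mathbb R^m$. Then $f$ is entire, and for every polynomial $p$,
\[
[p,f]_0=(2\pi)^{-m/2}\int_{\mathbb R^m}\mathcal F\big(e^{-|\cdot|^2/2}f(-\,\cdot)\big)(y)\,\mathcal F\big(e^{-|\cdot|^2/2}p\big)(y)\,e^{|y|^2/2}\,dy.
\]
\end{lemma}

\begin{proof}
The coefficient of $e^{-in\theta}$ in the trigonometric polynomial $f_n(x\cos\theta+y\sin\theta)$ is $2^{-n}f_n(x+iy)$. Hence $\sum_n|f_n(x+iy)|\le e^{2C(|x|+|y|)}$, and $f$ is entire. Let $N$ be the standard Gaussian measure on $\mathbb R^m$. Completing the square and shifting the contour in both Fourier transforms turns the right side into
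\[
\iiint f(x+iy)\,p(x'-iy)\,dN(x)\,dN(x')\,dN(y).
\]
By dominated convergence we may assume that $f$ and $p$ are monomials. With $e^{\langle a,\cdot\rangle}$ and $e^{\langle b,\cdot\rangle}$ in their place, the triple integral is $e^{(|a|^2+|b|^2-|a-b|^2)/2}=e^{\langle a,b\rangle}$. Applying $\partial_a^I\partial_b^J$ at $a=b=0$ shows that its value for $f=x^I$ and $p=x^J$ is $I!\,\delta_{IJ}=[p,f]_0$.
\end{proof}

\section{The dihedral groups}

Identify $\mathbb R^2$ with $\mathbb C$, so that $\langle z,w\rangle=\operatorname{Re}(z\overline w)$. Let $k\ge1$ and $\omega=e^{2\pi i/k}$. The dihedral group $I_{2k}$, of order $4k$, has two classes of reflections,
\[
\sigma_jz=\omega^j\,\overline z,\qquad \tau_jz=\omega^je^{i\pi/k}\,\overline z,\qquad 0\le j<k.
\]
They carry multiplicities $\alpha\ge0$ and $\beta\ge0$ respectively. We put $\lambda=\alpha+\beta$, so that $\gamma=k\lambda$, and assume $\lambda>0$ unless stated otherwise. The $\sigma_j$ are the reflections of $I_k$. The odd dihedral groups are therefore included as the case $\beta=0$.

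We use the even probability measures on $[-1,1]$ given by
\[
d\nu^\alpha(u)=\frac{\Gamma(\alpha+1/2)}{\sqrt\pi\,\Gamma(\alpha)}(1-u^2)^{\alpha-1}du\quad(\alpha>0),\qquad \nu^0=\tfrac12(\delta_{-1}+\delta_1),
\]
and abbreviate
\[
M[f]=\int_{-1}^1\int_{-1}^1f(u,v)\,d\nu^\alpha(u)\,d\nu^\beta(v).
\]
The weight that appears in \cite{DL} is
\begin{align}
\rho(u,v)&=(1+u)(1+v)-\frac2\lambda\big(\alpha u(1+v)+\beta v(1+u)\big)\label{rho1}\\
&=\frac\alpha\lambda(1-u)(1+v)+\frac\beta\lambda(1+u)(1-v).\label{rho2}
\end{align}
The second form shows that $\rho\ge0$ and $M[\rho]=1$. Its two terms will come from the two classes of reflections.

For $z=|z|e^{i\phi_1}$ and $w=|w|e^{i\phi_2}$, put $r=|zw|$ and
\[
\xi_{u,v}=v\cos(k\phi_1)\cos(k\phi_2)+u\sin(k\phi_1)\sin(k\phi_2).
\]
For $u,v\in[-1,1]$ we have $|\xi_{u,v}|\le1$, and we define
\begin{gather*}
a_j=r\cos\frac{\arccos\xi_{u,v}+2\pi j}{k}\quad(0\le j<k),\qquad a_k=\langle z,w\rangle,\\
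h_\lambda(z,w,u,v)=\Phi_2^{(k+1)}(\lambda,\dots,\lambda,1;k\lambda+1;a_0,\dots,a_k).
\end{gather*}
The term $\psi_n$ of this series is denoted by $h_{\lambda,n}$. It satisfies $|h_{\lambda,n}|\le r^n/n!$, which justifies the termwise integrations below. Summing \eqref{simplex} over $n$, and then extracting the factor $e^{a_k}$, gives the equivalent forms
\begin{equation}\label{hsimplex}
\begin{aligned}
h_\lambda&=\frac{\Gamma(k\lambda+1)}{\Gamma(\lambda)^k}\int_{T^k}e^{a_0t_0+\dots+a_kt_k}\prod_{j=0}^{k-1}t_j^{\lambda-1}\,dt\\
&=e^{a_k}\,\Phi_2^{(k)}(\lambda,\dots,\lambda;k\lambda+1;a_0-a_k,\dots,a_{k-1}-a_k).
\end{aligned}
\end{equation}

\subsection{The Dunkl kernel}
Let $C_k$ be the Chebyshev polynomial, $C_k(\cos\theta)=\cos k\theta$. Then $P=2^{1-k}r^kC_k(s/r)$ is a polynomial in $s$ and $r^2$, and
\begin{equation}\label{cheb}
\prod_{j=0}^{k-1}\big(s-r\cos(\theta+2\pi j/k)\big)=P-2^{1-k}r^k\cos k\theta,
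\end{equation}
because both sides are monic of degree $k$ in $s$ and, for generic $r$ and $\theta$, have the same $k$ distinct roots. Put
\[
X=2^{1-k}\operatorname{Re}(z^k)\operatorname{Re}(w^k),\qquad Y=2^{1-k}\operatorname{Im}(z^k)\operatorname{Im}(w^k).
\]
Taking $k\theta=\arccos\xi_{u,v}$, and then $\theta=\phi_1-\phi_2$, we obtain
\begin{align}
A:=\prod_{j=0}^{k-1}(s-a_j)&=P-vX-uY,\label{A}\\
\prod_{j=0}^{k-1}\big(s-\langle\omega^jz,w\rangle\big)&=P-X-Y.\label{orbit}
\end{align}
From now on $s>r$, so that $A\ge(s-r)^k>0$.

\begin{lemma}\label{parts}
We have $M[\rho A^{-\lambda}]=(P-X-Y)\,M\big[(1+u)(1+v)A^{-\lambda-1}\big]$.
\end{lemma}

\begin{proof}
Since $P-X-Y=A-(1-u)Y-(1-v)X$, formula \eqref{A} gives
\[
(P-X-Y)A^{-\lambda-1}=A^{-\lambda}-\frac1\lambda\big((1-u)\partial_u+(1-v)\partial_v\big)A^{-\lambda}.
\]
Multiply by $(1+u)(1+v)$ and apply $M$. For smooth $f$ we have
\[
M[(1-u^2)\partial_uf]=2\alpha M[uf],\qquad M[(1-v^2)\partial_vf]=2\beta M[vf].
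\]
This is an integration by parts if the multiplicity is positive, and both sides vanish if it is zero. Taking $f=(1+v)A^{-\lambda}$ and $f=(1+u)A^{-\lambda}$ respectively produces the weight \eqref{rho1}.
\end{proof}

\begin{theorem}[De Bie--Lian]\label{main}
For the group $I_{2k}$ with $\alpha,\beta\ge0$ and $\alpha+\beta>0$,
\begin{equation}\label{even}
E_\kappa(z,w)=\int_{-1}^1\int_{-1}^1\rho(u,v)\,h_{\alpha+\beta}(z,w,u,v)\,d\nu^\alpha(u)\,d\nu^\beta(v).
\end{equation}
More precisely, $E_n(z,w)=M[\rho\,h_{\lambda,n}]$ for every $n$. For the group $I_k$ with $k$ odd and multiplicity $\alpha>0$,
\begin{equation}\label{odd}
E_\kappa(z,w)=\int_{-1}^1(1-u)\,h_\alpha(z,w,u,1)\,d\nu^\alpha(u).
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{crit} to $e_n=M[\rho\,h_{\lambda,n}]$, for which $e_0=M[\rho]=1$. By \eqref{binom}, the generating function \eqref{F} is
\begin{equation}\label{Fclosed}
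F(z,s)=\frac{M[\rho A^{-\lambda}]}{s-\langle z,w\rangle}.
\end{equation}
The numerator is unchanged by $z\mapsto\omega z$. Writing $P'=\partial_sP$, the logarithmic derivative of \eqref{orbit} and Lemma \ref{parts} give
\begin{equation}\label{rot}
\sum_{j=0}^{k-1}F(\omega^jz,s)=\frac{P'\,M[\rho A^{-\lambda}]}{P-X-Y}=P'\,M\big[(1+u)(1+v)A^{-\lambda-1}\big].
\end{equation}
Replacing $z$ by $\sigma_0z$ turns $(P,X,Y)$ into $(P,X,-Y)$, and replacing $z$ by $\tau_0z$ turns it into $(P,-X,Y)$. Apply \eqref{rot} at these two points, and substitute $u\mapsto-u$ in the first case and $v\mapsto-v$ in the second. This yields
\begin{align*}
\sum_{j=0}^{k-1}F(\sigma_jz,s)&=P'\,M\big[(1-u)(1+v)A^{-\lambda-1}\big],\\
\sum_{j=0}^{k-1}F(\tau_jz,s)&=P'\,M\big[(1+u)(1-v)A^{-\lambda-1}\big].
\end{align*}
Add these with weights $\alpha$ and $\beta$. By \eqref{rho2} and $\partial_sA=P'$,
\[
\sum_\sigma\kappa_\sigma F(\sigma z,s)=\lambda P'\,M[\rho A^{-\lambda-1}]=-\partial_sM[\rho A^{-\lambda}].
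\]
In view of \eqref{Fclosed}, this is \eqref{ode}. Hence $e_n=E_n$, and summing over $n$ gives \eqref{even}. For $\beta=0$ we have $\rho=(1-u)(1+v)$ and $(1+v)\,d\nu^0(v)=d\delta_1(v)$, which gives \eqref{odd}.
\end{proof}

The other expression in \cite{DL} comes from the other side of Lemma \ref{parts}. Put $d\mu^\alpha(u)=(1+u)\,d\nu^\alpha(u)$.

\begin{corollary}\label{second}
For the group $I_{2k}$ and all $\alpha,\beta\ge0$,
\[
E_\kappa(z,w)=\int_{-1}^1\int_{-1}^1\Big(h_\lambda+\frac{2^{1-k}\,\Gamma(k\lambda+1)}{\Gamma(k\lambda+k+1)}\,r^k\,\xi_{u-1,v-1}\,h_{\lambda+1}\Big)\,d\mu^\alpha(u)\,d\mu^\beta(v).
\]
\end{corollary}

\begin{proof}
If $\lambda=0$, both sides equal $e^{\langle z,w\rangle}$, since $\mu^0=\delta_1$, $\xi_{0,0}=0$ and $h_0=e^{a_k}$. Let $\lambda>0$ and $D=(v-1)X+(u-1)Y=2^{1-k}r^k\xi_{u-1,v-1}$. Then $P-X-Y=A+D$, so \eqref{Fclosed} and Lemma \ref{parts} give
\[
F(z,s)=\int_{-1}^1\int_{-1}^1\frac{A^{-\lambda}+DA^{-\lambda-1}}{s-a_k}\,d\mu^\alpha(u)\,d\mu^\beta(v).
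\]
By \eqref{binom}, the coefficient of $(\gamma+1)_ns^{-n-\gamma-1}$ in the integrand is
\[
h_{\lambda,n}+\frac{D}{(\gamma+1)_k}\,h_{\lambda+1,n-k},
\]
where the second term is absent for $n<k$. The corresponding coefficient of $F$ is $E_n(z,w)$. Now sum over $n$.
\end{proof}

Inserting \eqref{hsimplex} in Theorem \ref{main} or Corollary \ref{second} gives, for $\lambda>0$, the versions with integrals over the simplex.

\subsection{The intertwining operator}

\begin{theorem}[De Bie--Lian]\label{inter}
The function $w\mapsto h_\lambda(z,w,u,v)$ extends to an entire function on $\mathbb C^2$. For a polynomial $p$ on $\mathbb R^2$, put $p_{u,v}(z)=[p,h_\lambda(z,\cdot,u,v)]_0$. Then
\begin{equation}\label{puv}
p_{u,v}(z)=\frac1{2\pi}\int_{\mathbb R^2}\mathcal F\big(e^{-|\cdot|^2/2}h_\lambda(z,-\,\cdot,u,v)\big)(y)\,\mathcal F\big(e^{-|\cdot|^2/2}p\big)(y)\,e^{|y|^2/2}\,dy.
\end{equation}
For the group $I_{2k}$,
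\[
V_\kappa p(z)=\int_{-1}^1\int_{-1}^1\rho(u,v)\,p_{u,v}(z)\,d\nu^\alpha(u)\,d\nu^\beta(v).
\]
For the group $I_k$ with $k$ odd, where $\lambda=\alpha$,
\[
V_\kappa p(z)=\int_{-1}^1(1-u)\,p_{u,1}(z)\,d\nu^\alpha(u).
\]
\end{theorem}

\begin{proof}
By \eqref{A}, $A$ is a homogeneous polynomial of degree $k$ in $(s,w)\in\mathbb R^3$. It is monic in $s$, and its coefficients are polynomials in $u,v$. Expanding the right side of
\[
\sum_{n\ge0}(\gamma+1)_n\,h_{\lambda,n}\,s^{-n}=(1-\langle z,w\rangle/s)^{-1}(A/s^k)^{-\lambda}
\]
in powers of $1/s$ shows that $h_{\lambda,n}\in\mathcal P_n$ as a function of $w$, again with coefficients polynomial in $u,v$. Lemma \ref{fischer} with $C=|z|$ now gives the first assertion and \eqref{puv}.

By linearity we may assume $p\in\mathcal P_n$. Apply $V_\kappa$ in the variable $z$ to the identity $p(z)=p(\partial_w)\langle z,w\rangle^n/n!$. With Theorem \ref{main}, we get
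\[
V_\kappa p(z)=p(\partial_w)E_n(z,w)=M\big[\rho\,p(\partial_w)h_{\lambda,n}\big]=M[\rho\,p_{u,v}(z)].
\]
The odd case is again $\beta=0$.
\end{proof}

\begin{remark}
The minus sign in the argument of $h_\lambda$ in \eqref{puv} agrees with the general formula \cite[Theorem 3.2]{DL}, but is omitted in \cite[Theorem 4.23]{DL}. It is needed: without it the integral is multiplied by $(-1)^n$ for $p\in\mathcal P_n$.
\end{remark}

\subsection{The generalized Bessel function and Xu's formula}
Two further known results can be read off from the proof of Theorem \ref{main}. The first concerns $\mathcal J_\kappa(z,w)=|G|^{-1}\sum_{g\in G}E_\kappa(gz,w)$; see \cite{Dn} and \cite[Section 4.1]{DL}.

\begin{corollary}
For $G=I_{2k}$ we have
\[
\mathcal J_\kappa(z,w)=M\big[\Phi_2^{(k)}(\lambda,\dots,\lambda;k\lambda;a_0,\dots,a_{k-1})\big].
\]
\end{corollary}

\begin{proof}
The four cosets of the subgroup generated by $\omega$ act on $(X,Y)$ by the four sign changes. Summing \eqref{rot} over them and using $\sum(1\pm u)(1\pm v)=4$, we find
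\[
\frac1{4k}\sum_{g\in G}F(gz,s)=\frac{P'}{k}M[A^{-\lambda-1}]=-\frac1\gamma\,\partial_sM[A^{-\lambda}].
\]
Expand $A^{-\lambda}$ by \eqref{binom} and compare coefficients, using $(n+\gamma)(\gamma)_n=\gamma(\gamma+1)_n$.
\end{proof}

The second is the formula of \cite{Xu}.

\begin{corollary}
Let $G=I_k$, $k\ge2$, have constant multiplicity $\alpha>0$, and let $w^k$ be real. For every polynomial $f$ of one variable,
\[
V_\kappa\big(f(\langle\cdot,w\rangle)\big)(z)=\frac{\Gamma(k\alpha+1)}{\alpha\,\Gamma(\alpha)^k}\int_{T^{k-1}}f\Big(\sum_{j=0}^{k-1}t_j\langle\omega^jz,w\rangle\Big)\,t_0\prod_{j=0}^{k-1}t_j^{\alpha-1}\,dt.
\]
\end{corollary}

\begin{proof}
Here $Y=0$, and only $v=1$ contributes to \eqref{Fclosed} because $\beta=0$. By \eqref{A} and \eqref{orbit},
\[
F(z,s)=(s-\langle z,w\rangle)^{-\alpha-1}\prod_{j=1}^{k-1}\big(s-\langle\omega^jz,w\rangle\big)^{-\alpha}.
\]
Formulas \eqref{binom} and \eqref{simplex} give the claim for $f(t)=t^n/n!$, which suffices.
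\end{proof}

\section{Conclusions}
The formulas of De Bie and Lian follow from Euler's identity, the Chebyshev factorization and one integration by parts. Neither Dunkl harmonics nor the rank one kernel are required. The proof also explains the weight $\rho$: its two non-negative terms are the contributions of the two classes of reflections to equation \eqref{ode}.

\section*{List of notations}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|}
\hline
$\omega,\ \lambda,\ \gamma,\ r$ & $e^{2\pi i/k},\ \ \alpha+\beta,\ \ k\lambda,\ \ |zw|$\\ \hline
$M$ & integral against $d\nu^\alpha(u)\,d\nu^\beta(v)$\\ \hline
$\rho$ & $\big(\alpha(1-u)(1+v)+\beta(1+u)(1-v)\big)/\lambda$\\ \hline
$P$ & $2^{1-k}r^kC_k(s/r)$\\ \hline
$X,\ Y$ & $2^{1-k}\operatorname{Re}(z^k)\operatorname{Re}(w^k),\ \ 2^{1-k}\operatorname{Im}(z^k)\operatorname{Im}(w^k)$\\ \hline
$A$ & $P-vX-uY$, with roots $a_0,\dots,a_{k-1}$ in $s$\\ \hline
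$h_\lambda$ & $\Phi_2^{(k+1)}(\lambda,\dots,\lambda,1;k\lambda+1;a_0,\dots,a_{k-1},\langle z,w\rangle)$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{CDL} D. Constales, H. De Bie, P. Lian, Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel. {\em J. Math. Anal. Appl.} {\bf 460} (2018), 900--926.

\bibitem{DL} H. De Bie, P. Lian, The Dunkl kernel and intertwining operator for dihedral groups. arXiv:2002.09065.

\bibitem{DDY} L. Deleaval, N. Demni, H. Youssfi, Dunkl kernel associated with dihedral groups. {\em J. Math. Anal. Appl.} {\bf 432} (2015), 928--944.

\bibitem{Dn} N. Demni, Generalized Bessel function associated with dihedral groups. {\em J. Lie Theory} {\bf 22} (2012), 81--91.

\bibitem{D89} C. F. Dunkl, Differential-difference operators associated to reflection groups. {\em Trans. Amer. Math. Soc.} {\bf 311} (1989), 167--183.

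\bibitem{DP} C. F. Dunkl, Poisson and Cauchy kernels for orthogonal polynomials with dihedral symmetry. {\em J. Math. Anal. Appl.} {\bf 143} (1989), 459--470.

\bibitem{D91} C. F. Dunkl, Integral kernels with reflection group invariance. {\em Canad. J. Math.} {\bf 43} (1991), 1213--1227.

\bibitem{D07} C. F. Dunkl, Polynomials associated with dihedral groups. {\em SIGMA} {\bf 3} (2007), Paper 052.

\bibitem{DX} C. F. Dunkl, Y. Xu, {\em Orthogonal Polynomials of Several Variables}, second edition. Cambridge University Press, 2014.

\bibitem{JJLW} Z. Jiang, N. Jing, N. Liu, X. Wang, Absolute continuity of Dunkl intertwining measures via reflection chains. arXiv:2611.38408.

\bibitem{Ma} M. Maslouhi, An integral expression for the Dunkl kernel in the dihedral setting. arXiv:1505.05534.

\bibitem{MY} M. Maslouhi, E. H. Youssfi, The Dunkl intertwining operator. {\em J. Funct. Anal.} {\bf 256} (2009), 2697--2709.

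\bibitem{Xu} Y. Xu, Intertwining operators associated to dihedral groups. {\em Constr. Approx.} (2019), doi:10.1007/s00365-019-09487-w.

\end{thebibliography}
\end{document}
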